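\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\Rt}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Local Limit Theorems and Optimal Rates for Elephant Random Walks with General Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
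We prove a local limit theorem for walks in which each step is generated from one past step, recalled according to a general memory law. The class contains the elephant random walk and sums of uniformly elliptic finite-state Markov chains indexed by trees. If the expected number of recalls of each step is bounded, or if one of two other explicit conditions holds, then every limit law of the standardized walk has a smooth density, and convergence in law implies local convergence. The limit need not be Gaussian. For positively reinforced $\pm1$ steps, we also obtain Edgeworth expansions of all orders and determine both Gaussian approximation errors up to constants, at every finite time. The local error has order $|\kappa_3|/\sigma^3+\sum_kw_k^4/\sigma^4$, where the $w_k$ solve a linear recursion, and the Kolmogorov error has one more term, $1/\sigma$. The proofs use a random forest, an exponential inequality for its clusters at each scale, and a quantitative Lebowitz inequality.
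\end{abstract}

\maketitle

\section{Introduction}
We establish local limit theorems and optimal rates of Gaussian approximation for elephant random walks with general memory. For uniform memory, Murahara and Tokumitsu \cite{MT} found these rates from exact polynomial recurrences and discovered several phase transitions. We show that the local limit theorem needs no exact solution, and that for positive reinforcement the rates and their transitions come from a single formula.

\subsection{Model and notation}
Fix a finite set $\X$ with $r\ge2$ elements, a number $\delta\in(0,1)$, and a map $f:\X\to\Z^d$. Assume that the lattice $\Lambda$ generated by the differences $f(x)-f(y)$ has rank $d$. Let $X_1\in\X$ have any law, and for $2\le k\le n$ let
\begin{equation}\label{eq:model}
\PP(X_k=y\mid X_1,\dots,X_{k-1})=\sum_{j<k}\pi_{kj}P_{kj}(X_j,y),
\qquad P_{kj}(x,y)\ge\delta/r .
\end{equation}
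Here $(\pi_{kj})_{j<k}$ is a probability vector, the \emph{memory} at time $k$, and the $P_{kj}$ are stochastic matrices. This is a time-inhomogeneous form of Raftery's mixture transition model \cite{Ra}. For $I\subset\{1,\dots,n\}$ with $N=|I|\ge2$, the \emph{walk} is
\[
S=\sum_{k\in I}f(X_k).
\]
Write $\mu$ for its mean and $\Sigma$ for its covariance matrix.

The elephant random walk (ERW) of Sch\"utz and Trimper \cite{ST} with memory parameter $0<p<1$ is the case $\X=\{-1,1\}$, $f(x)=x$, $I=\{1,\dots,n\}$, $\pi_{kj}=1/(k-1)$ and $P_{kj}(x,x)=p$. If each memory is a point mass, then $(X_k)$ is a Markov chain indexed by a tree, and every finite rooted tree arises in this way.

For a function $g$ on $\X$, let $\|g\|$ be half the diameter of its range. Define, backwards from $k=n$,
\begin{equation}\label{eq:omega}
\omega_k=\one_I(k)f+\sum_{l>k}\pi_{lk}P_{lk}\omega_l,\qquad w_k=\|\omega_k\|.
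\end{equation}
We call $w_k$ the \emph{influence} of step $k$.

The walk is \emph{attractive} if $\X=\{-1,1\}$, $f(x)=x$, and $P_{kj}(x,y)=(1+\alpha_{kj}xy)/2$ with $0\le\alpha_{kj}\le1-\delta$. For the ERW this means $p\ge1/2$. Put $a_{kj}=\pi_{kj}\alpha_{kj}$ and $\beta=\E X_1$. Then
\begin{equation}\label{eq:w}
\E[X_k\mid X_1,\dots,X_{k-1}]=\sum_{j<k}a_{kj}X_j\quad(k\ge2),
\qquad w_k=\one_I(k)+\sum_{l>k}a_{lk}w_l .
\end{equation}
Every nonnegative array $(a_{kj})_{j<k}$ with row sums at most $1-\delta$ occurs.

Let $\Delta\ge1$. A walk is \emph{$\Delta$-regular} if \emph{at least one} of the following holds.
\begin{itemize}
\item[(R1)] $\sum_{k>j}\pi_{kj}\le\Delta$ for every $j$.
\item[(R2)] $\sum_kw_k^2\le\Delta N$.
\item[(R3)] The walk is attractive, and $\sum_kw_k(w_k\wedge s)\le\Delta\sum_k(w_k\wedge s)^2$ for all $s\ge1$.
\end{itemize}
Condition (R1) bounds the expected number of recalls of each step. It holds on trees of bounded degree and for windows consisting of the most recent $\lceil c(k-1)\rceil$ steps, $0<c<1$. Condition (R2) says that the walk is diffusive. Condition (R3) forbids large gaps between influences. The ERW is regular for every $0<p<1$; see Appendix~\ref{app}.

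Constants $c,C>0$ depend only on $\X,f,\delta,\Delta$ and on any displayed subscript. In Theorem~\ref{thm:rates}, so do the constants implicit in $\asymp$. We write $\varphi$ and $\Phi$ for the standard Gaussian density and distribution function, and $H_j$ for the Hermite polynomials, defined by $e^{ux-u^2/2}=\sum_jH_j(x)u^j/j!$.

\subsection{Main results: Local limit theorem and Edgeworth expansions}
Our first theorem says that a regular walk is smooth on every scale below that of its fluctuations. Let $\mathcal D$ be the closed Voronoi cell at the origin of the lattice $\{\theta\in\R^d:\theta\cdot\Lambda\subset2\pi\Z\}$.

\begin{theorem}\label{thm:llt}
There is $\eta>0$, depending only on $\X,f,\delta,\Delta$, such that every $\Delta$-regular walk satisfies
\begin{equation}\label{eq:decay}
|\E e^{\ii\theta\cdot S}|\le C\exp\{-c(\theta^{\mathsf T}\Sigma\theta)^{\eta/2}\},\qquad\theta\in\mathcal D.
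\end{equation}
Consider any sequence of $\Delta$-regular walks with the same $\X,f,\delta$ and with $N\to\infty$. Then $Z=\Sigma^{-1/2}(S-\mu)$ is tight, and each of its limit laws has a $C^\infty$ density. If $Z$ converges in law and $g$ is the density of the limit, then, for any $x_0\in\X$,
\[
\sup_{z\in Nf(x_0)+\Lambda}\left|\frac{\sqrt{\det\Sigma}}{\operatorname{covol}\Lambda}\,\PP(S=z)-g\bigl(\Sigma^{-1/2}(z-\mu)\bigr)\right|\longrightarrow0 .
\]
\end{theorem}

The memory, the matrices $P_{kj}$ and the set $I$ may change along the sequence, and different directions may have different scaling exponents. A nearest-neighbor Gibbs measure with finitely many spin values and bounded potentials on a tree of bounded degree satisfies \eqref{eq:model} and (R1). Indeed, summing out the subtree of one child changes the relative weights of the parent's spins by a bounded factor. Theorem~\ref{thm:llt} therefore holds for all such measures, at every positive temperature and with every boundary condition.

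For an attractive walk, write $\sigma^2=\Var S$ and $Z=(S-\mu)/\sigma$, and let $\kappa_j$ be the $j$th cumulant of $S$. Set
\[
\eps=\frac1\sigma\Bigl(\sum_kw_k^4\Bigr)^{1/4},\qquad c_j=\frac{\E H_j(Z)}{j!}.
\]
Thus $c_3=\kappa_3/(6\sigma^3)$ and $c_4=\kappa_4/(24\sigma^4)$. For regular walks we shall see that $\sigma^2\asymp\sum_kw_k^2$.

\begin{theorem}\label{thm:edge}
For every attractive $\Delta$-regular walk and every $m\ge3$, we have $|c_m|\le C_m\eps^m$ and
\begin{align}
\sup_{z\in N+2\Z}\Bigl|\frac\sigma2\PP(S=z)-\varphi(x_z)\Bigl\{1+\sum_{j=3}^mc_jH_j(x_z)\Bigr\}\Bigr|&\le C_m\eps^{m+1},\label{eq:edge1}\\
\sup_{x\in\R}\Bigl|\PP(Z\le x)-\Phi(x)+\varphi(x)\sum_{j=3}^mc_jH_{j-1}(x)\Bigr|&\le C_m\Bigl(\eps^{m+1}+\frac1\sigma\Bigr),\label{eq:edge2}
\end{align}
where $x_z=(z-\mu)/\sigma$.
\end{theorem}

\subsection{Main results: Optimal rates of Gaussian approximation}
For an attractive walk, define the two errors
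\[
E=\sup_{z\in N+2\Z}\Bigl|\frac\sigma2\PP(S=z)-\varphi(x_z)\Bigr|,\qquad
D=\sup_{x\in\R}|\PP(Z\le x)-\Phi(x)|.
\]
The next theorem gives their exact orders. It involves no passage to a limit.

\begin{theorem}\label{thm:rates}
Let the walk be attractive and $\Delta$-regular. Assume that $1-\beta^2\ge1/\Delta$ or $w_1\le\Delta\max_{k\ge2}w_k$. Then
\[
E\asymp\frac{|\kappa_3|}{\sigma^3}+\frac{|\kappa_4|}{\sigma^4}\asymp\frac{|\kappa_3|}{\sigma^3}+\frac{\sum_kw_k^4}{(\sum_kw_k^2)^2},
\qquad D\asymp E+\frac1\sigma .
\]
\end{theorem}

When $\beta=0$, we have $\kappa_3=0$, so both rates can be read off from the recursion \eqref{eq:w}.

\begin{corollary}\label{cor}
Consider attractive walks with fixed $\delta$ and $\beta$ and with $N\asymp n\to\infty$. Suppose either that $w_j\asymp(n/j)^\zeta$ uniformly in $j$, for some $0<\zeta<1$, or that $\sum_jw_j^4=O(n)$, in which case put $\zeta=0$. Then the walks are $\Delta$-regular for some fixed $\Delta$, and the errors have the orders shown in Table~\ref{tab}.
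\end{corollary}

\begin{table}[ht]
\caption{Optimal rates in terms of the influence exponent $\zeta$.}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}
\hline
 & $E$, $\beta=0$ & $D$, $\beta=0$ & $D$, $0<|\beta|<1$\\
\hline
$0\le\zeta<1/4$ & $n^{-1}$ & $n^{-1/2}$ & $n^{-1/2}$\\
$\zeta=1/4$ & $n^{-1}\log n$ & $n^{-1/2}$ & $n^{-1/2}$\\
$1/4<\zeta\le1/3$ & $n^{4\zeta-2}$ & $n^{-1/2}$ & $n^{-1/2}$\\
$1/3<\zeta\le3/8$ & $n^{4\zeta-2}$ & $n^{-1/2}$ & $n^{3\zeta-3/2}$\\
$3/8<\zeta<1/2$ & $n^{4\zeta-2}$ & $n^{4\zeta-2}$ & $n^{3\zeta-3/2}$\\
$\zeta=1/2$ & $(\log n)^{-2}$ & $(\log n)^{-2}$ & $(\log n)^{-3/2}$\\
$1/2<\zeta<1$ & $1$ & $1$ & $1$\\
\hline
\end{tabular}
\end{table}

Appendix~\ref{app} computes $\zeta$ for two families with $\alpha_{kj}=\alpha\in(0,1)$.
\begin{itemize}
\item For power-law memory $\pi_{kj}\propto j^{\nu-1}$, $\nu>0$, we have $\zeta=\max\{0,1-\nu(1-\alpha)\}$. The ERW is $\nu=1$, where $\zeta=2p-1$. This recovers the transition points $p=5/8$, $2/3$ and $11/16$ of \cite{MT}.
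\item For the free Ising model on a complete $b$-ary tree, with $I$ the set of all vertices or of all leaves, $\zeta=\max\{0,\log_b(b\alpha)\}$. The rates change at $b^3\alpha^4=1$, $b^2\alpha^3=1$ and $b^5\alpha^8=1$, all before the Kesten--Stigum threshold $b\alpha^2=1$.
\end{itemize}

Regularity is a sufficient condition, and we do not claim that it is necessary. It cannot be omitted, and the bound in (R1) cannot be allowed to grow at any rate; see Remark~\ref{rem:sharp}. For walks that are not attractive we prove the local limit theorem but no rate.

\subsection{Related work and proof strategy}
\subsubsection{Elephant random walks}
The closest work is \cite{MT}, which treats uniform memory with $0\le p\le3/4$. It also covers the normalization by $\sqrt n$ and the rates for $p<1/2$, which we do not consider. Trinas and Valle \cite{TV} proved the local limit theorem for the superdiffusive ERW. For uniform memory and general steps, Hu \cite{Hu} obtained Berry--Esseen bounds, and Peres and Qin \cite{PQ} obtained upper bounds on transition probabilities. Limit theorems for particular nonuniform memories appear in \cite{GS,La,HX}. We know of no earlier local limit theorem or optimal rate for a general class of such memories.

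\subsubsection{Relation to other local limit theorems}
Dobrushin and Tirozzi \cite{DT} deduced local from central limit theorems for lattice Gibbs fields whose variance is proportional to the volume. Dolgopyat and Sarig \cite{DS} developed the local theory of uniformly elliptic inhomogeneous Markov chains, where the tree is a path. On other trees the variance may be superlinear and the limit non-Gaussian, as Kesten and Stigum \cite{KS} showed. Theorem~\ref{thm:llt} includes these regimes. Theorem~\ref{thm:rates} is a lattice counterpart of the optimal fourth moment theorem of Nourdin and Peccati \cite{NP} on Wiener chaos.

\subsubsection{Proof strategy}
We write $S$ as a sum of conditionally independent contributions from the clusters of a random forest, as K\"ursten \cite{Ku} did for the ERW. The global Fourier bound in \cite{MT} uses the leaves of a random tree. It controls frequencies above $n^{-1/2}$, and polynomial roots are used at lower frequencies. We instead use clusters of weight about $1/|\theta|$ at frequency $\theta$. Smoothing scale by scale was used for Quicksort by Bollob\'as, Fill and Riordan \cite{BFR}.

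Two estimates make this work for general memory. The first is an exponential inequality for cluster counts, of self-bounding type \cite{BLM}, which holds for every memory. The second shows that regularity implies Feller's stochastic compactness condition for the cluster weights. The role of that condition in local limit theorems for independent sums is known from \cite{GJP}.

The expansions follow from moment bounds for the clusters. The lower bounds follow from a version of the Lebowitz inequality \cite{Le} with an intersection term, in the spirit of Aizenman \cite{Ai}. We prove it through the duality with annihilating walks familiar from voter models \cite{Gr}.

\subsection{Organization of the paper}
Section~\ref{sec:forest} constructs the forest and estimates its moments. Section~\ref{sec:fourier} proves the Fourier bounds. Section~\ref{sec:analytic} expands the characteristic function, and Section~\ref{sec:cum} bounds the third and fourth cumulants. Section~\ref{sec:local} proves Theorems~\ref{thm:llt} and~\ref{thm:edge}. Section~\ref{sec:rates} derives the optimal rates.

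\section{Random forests and moment estimates}\label{sec:forest}
In this section and the next, $f$ is real-valued with $\|f\|=1$, and $\sigma^2=\Var S$. We shall apply the results to multiples of $\theta\cdot f$. Regularity is not assumed in this section.

\subsection{The forest}
Let $U_2,\dots,U_n$ be independent choices of the following kind. With probability $\delta$, vertex $k$ is a root. With probability $(1-\delta)\pi_{kj}$, it has parent $j$ and receives a random map $F_k:\X\to\X$ such that $F_k(x)=y$ with probability $(P_{kj}(x,y)-\delta/r)/(1-\delta)$. Vertex $1$ is always a root, and $X_1$ is independent of the choices. Give the other roots independent uniform values $X_k$, and set $X_k=F_k(X_j)$ when $k$ has parent $j$. This realizes \eqref{eq:model}.

For attractive walks we use a simpler realization: $k$ has parent $j$ and $F_k=\mathrm{id}$ with probability $a_{kj}$, and $k$ is a root otherwise. In both realizations, $k$ is a root with probability at least $\delta$ and has parent $j$ with probability at most $\pi_{kj}$.

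Let $\Rt$ be the set of roots, and let $\gamma_x$ be the path from $x$ to its root, including both ends. Then $\E|\gamma_x|\le1/\delta$. We call $x$ a descendant of $k$ if $k\in\gamma_x$. The connected components are called clusters. Define
\[
\Omega_k=\one_I(k)f+\sum_{l\text{ child of }k}\Omega_l\circ F_l,\qquad W_k=\|\Omega_k\|,\qquad\bar\sigma^2=\sum_k\E W_k^2 .
\]
Then $S=\sum_{k\in\Rt}\Omega_k(X_k)$, and the summands are independent given the choices. Backward induction shows that $\E\Omega_k-\omega_k$ is a constant function, so $w_k\le\E W_k$. For attractive walks, $W_k$ is the number of descendants of $k$ in $I$, and $w_k=\E W_k$.

Let $\G_k=\sigma(U_k,\dots,U_n)$, with $\G_{n+1}$ trivial and $\G_1=\G_2$. Since $\Omega_k$ is $\G_{k+1}$-measurable,
\begin{equation}\label{eq:root}
\E[\one_{\Rt}(k)g(\Omega_k)\mid\G_{k+1}]\ge\delta g(\Omega_k)\qquad\text{for }g\ge0 .
\end{equation}

The first lemma compares the variance with the influences and with the cluster weights.

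\begin{lemma}\label{lem:basic}
\textup{(a)} We have $\sigma^2\le\sum_kw_k^2$ and $\PP(|S-\mu|\ge x)\le2\exp\{-x^2/(2\sum_kw_k^2)\}$.

\textup{(b)} We have
\[
\sum_kw_k^2\le\bar\sigma^2\le C\sum_kw_k^2,\qquad\sum_k\E W_k^4\le C\bar\sigma^4,\qquad\sigma^2\ge c\sum_{k\ge2}\E W_k^2 .
\]

\textup{(c)} We have $\sum_k\PP(W_k>0)\le N/\delta$ and $\sum_k\PP(\Omega_k=f)\ge\delta N$.
\end{lemma}
\begin{proof}
By \eqref{eq:model} and \eqref{eq:omega},
\[
S-\mu=\sum_k\bigl(\omega_k(X_k)-\E[\omega_k(X_k)\mid X_1,\dots,X_{k-1}]\bigr).
\]
For the ERW this is the martingale of \cite{Be}. Given the past, the $k$th term lies in an interval of length $2w_k$. The variance bound and the Azuma--Hoeffding inequality give (a).

A function $g$ of a uniform element of $\X$ has variance at least $4\|g\|^2/r^2$. Hence $\Var(S\mid\G_1)\ge4r^{-2}\sum_{k\in\Rt,\,k\ge2}W_k^2$, and \eqref{eq:root} gives the last bound in (b). The other bounds in (b) do not involve the law of $X_1$, so we may take it uniform and include $k=1$. By (a), the first two moments of $\Var(S\mid\G_1)$ are at most $\sum_kw_k^2$ and $C(\sum_kw_k^2)^2$. Now use \eqref{eq:root} and $w_k^2\le\E W_k^2$.

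If $W_k>0$, then $k\in\gamma_x$ for some $x\in I$. This gives the first bound in (c). An element $k\in I$ with no other descendant in $I$ has $\Omega_k=f$. Every other element of $I$ is the nearest ancestor in $I$ of some element of $I\setminus\Rt$. The second bound follows from $\E|I\setminus\Rt|\le(1-\delta)N$.
\end{proof}

\subsection{Higher moments for attractive walks}
In this subsection the walk is attractive and $I$ is any subset. Put $\rho=1-\delta$ and $A=(a_{kj})$. The row sums of $A^\ell$ are at most $\rho^\ell$, and \eqref{eq:w} gives $\sum_jw_jA^\ell(j,i)\le w_i$. These two facts yield an inequality of Hardy type.

\begin{lemma}\label{lem:hardy}
For every integer $q\ge2$ and all numbers $g_j\ge0$,
\[
\sum_{x\in I}\E\Bigl(\sum_{j\in\gamma_x}g_j\Bigr)^q\le C_q\sum_jw_jg_j^q .
\]
\end{lemma}
\begin{proof}
Put $T_x=\sum_{j\in\gamma_x}g_j$, $t_j=(\E T_j^{q-1})^{1/(q-1)}$ and $|g|_q^q=\sum_jw_jg_j^q$. Telescoping along the path gives $T_x^q\le q\sum_{j\in\gamma_x}g_jT_j^{q-1}$. The event $\{j\in\gamma_x\}$ is independent of $\gamma_j$. Therefore
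\[
\sum_{x\in I}\E T_x^q\le q\sum_jw_jg_jt_j^{q-1}\le q|g|_q|t|_q^{q-1}.
\]
The inequalities of Minkowski and H\"older give
\[
t_j\le\sum_{\ell\ge0}\bigl((A^\ell g^{q-1})_j\bigr)^{1/(q-1)}\le\sum_{\ell\ge0}\rho^{\ell/(q(q-1))}\bigl((A^\ell g^q)_j\bigr)^{1/q}.
\]
Since $\sum_jw_j(A^\ell g^q)_j\le|g|_q^q$, we obtain $|t|_q\le C_q|g|_q$.
\end{proof}

We use two inequalities from \cite{Bu}, valid for every integer $m\ge1$. For nonnegative variables $h_k$, a filtration $(\mathcal F_k)$ and martingale differences $D_k$,
\begin{equation}\label{eq:burk}
\Bigl\|\sum_k\E[h_k\mid\mathcal F_k]\Bigr\|_m\le C_m\Bigl\|\sum_kh_k\Bigr\|_m,\qquad
\Bigl\|\sum_kD_k\Bigr\|_{2m}^2\le C_m\Bigl\|\sum_kD_k^2\Bigr\|_m .
\end{equation}
Here $\|\cdot\|_m$ is the norm of $L^m(\PP)$. Set
\[
Q_2=\sum_{k\in\Rt}W_k^2,\qquad Q_4=\sum_{k\in\Rt}W_k^4,\qquad\bar Q=\sum_kW_k^4,\qquad\lambda_4=\sum_kw_k^4 .
\]

\begin{lemma}\label{lem:mom}
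For every integer $m\ge1$, we have $\|\bar Q\|_m\le C_m\lambda_4$ and $\|Q_2-\E Q_2\|_{2m}\le C_m\lambda_4^{1/2}$.
\end{lemma}
\begin{proof}
Let $K_x$ be the number of elements of $I$ in the cluster of $x$, so that $Q_4=\sum_{x\in I}K_x^3$. Fix $x$, and resample $U_j$ for all $j\in\gamma_x$. The new forest, marked by primes, has the original law and is independent of $\gamma_x$. Each vertex in the old cluster of $x$ remains a descendant of the first vertex of $\gamma_x$ on its path. Each other old cluster remains among the descendants of its root. Hence, with $T=\sum_{j\in\gamma_x}W_j'$,
\[
K_x\le T,\qquad Q_4\le T^4+\bar Q',\qquad K_x^3Q_4^{m-1}\le2^m\bigl(T^{4m-1}+T^3\bar Q'^{\,m-1}\bigr).
\]
Take expectations and sum over $x\in I$. Apply Lemma~\ref{lem:hardy} with $g=W'$, and use $W_j^4\le\bar Q$. This gives
\[
\E Q_4^m\le C_m\E\Bigl[\bar Q^{m-1}\sum_jw_jW_j^3\Bigr]\le C_m\lambda_4^{1/4}\,\E\bar Q^{m-1/4}.
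\]
By \eqref{eq:root} and \eqref{eq:burk}, $\E\bar Q^m\le C_m\E Q_4^m$. Thus $\E\bar Q^m\le C_m\lambda_4^{1/4}(\E\bar Q^m)^{1-1/(4m)}$, which proves the first bound.

Let $Q_2^{(k)}$ be the value of $Q_2$ after $k$ is made a root. It does not depend on $U_k$, and $0\le Q_2-Q_2^{(k)}\le2W_kK_k$. The differences of the Doob martingale of $Q_2$ are
\[
\E[Q_2-Q_2^{(k)}\mid\G_k]-\E[Q_2-Q_2^{(k)}\mid\G_{k+1}].
\]
Jensen's inequality and \eqref{eq:burk} therefore give $\|Q_2-\E Q_2\|_{2m}^2\le C_m\|\sum_kW_k^2K_k^2\|_m$.

Let $J_\ell$ and $\bar Q_\ell$ be the sums of $W_k^2K_k^2$ and of $W_k^4$ over the vertices at distance $\ell$ from their root. These vertices have disjoint sets of descendants, so the corresponding sum of $W_kK_k^3$ is at most $Q_4\le\bar Q$. By H\"older's inequality, $J_\ell\le\bar Q^{2/3}\bar Q_\ell^{1/3}$. The depth of $k$ is independent of $W_k$, so $\E\bar Q_\ell\le\rho^\ell\,\E\bar Q$. Consequently,
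\[
\E J_\ell^m\le\E\bigl[\bar Q^{m-1/3}\bar Q_\ell^{1/3}\bigr]\le\bigl(\E\bar Q^{(3m-1)/2}\bigr)^{2/3}(\E\bar Q_\ell)^{1/3}\le C_m\rho^{\ell/3}\lambda_4^m .
\]
Summing $\|J_\ell\|_m$ over $\ell$ proves the second bound.
\end{proof}

\section{Fourier bounds from random forests}\label{sec:fourier}
For $s>0$, define
\[
Y(s)=\sum_k\E\bigl[(W_k/s)^2\wedge1\bigr],\qquad V(s)=\frac1{s^2}\sum_k\E[W_k^2;\,W_k\le s].
\]
Thus $Y(s)=V(s)+\sum_k\PP(W_k>s)$.

\subsection{General Fourier bounds}
The following lemma shows that a cluster count at scale $s$ concentrates like a Poisson variable of mean $Y(s)$, whatever the memory.

\begin{lemma}\label{lem:conc}
Let $h:\R^\X\to[0,1]$ satisfy $h(0)=0$ and $|h(g)-h(g')|\le2\|g-g'\|/s$. Put $T_h=\sum_{k\in\Rt}h(\Omega_k)$. Then
\[
\E e^{\lambda(T_h-\E T_h)}\le\exp\{64\lambda^2Y(s)/\delta\},\qquad|\lambda|\le\delta/128 .
\]
\end{lemma}
\begin{proof}
Put $b_k=(W_k/s)^2\wedge1$ and $B=\sum_kb_k$. Suppose that $k$ is not a root, and make it one. This creates a root with function $\Omega_k$. It also subtracts $\Omega_k\circ F$ from the function of the former root, where $F$ is a composition of the maps along $\gamma_k$. Since $\|\Omega_k\circ F\|\le W_k$, the value of $T_h$ changes by at most $4\sqrt{b_k}$.

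Given $\G_{k+1}$, the difference $\E[T_h\mid\G_k]-\E[T_h\mid\G_{k+1}]$ therefore lies in an interval of length $8\sqrt{b_k}$, and $b_k$ is $\G_{k+1}$-measurable. Hoeffding's lemma gives $\E e^{\lambda(T_h-\E T_h)-8\lambda^2B}\le1$ for all real $\lambda$. Applying this with $2\lambda$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:cs}
\E e^{\lambda(T_h-\E T_h)}\le\bigl(\E e^{32\lambda^2B}\bigr)^{1/2}.
\end{equation}

It remains to bound the right side. Let $T_*=\sum_{k\in\Rt}b_k$. It equals $T_h$ for the admissible function $h(g)=(\|g\|/s)^2\wedge1$, and $\E T_*\le Y(s)$. For $0\le t\le1$,
\[
\E[e^{-tb_k\one_\Rt(k)}\mid\G_{k+1}]\le1-\delta(1-e^{-tb_k})\le e^{-\delta tb_k/2}.
\]
Hence $\E e^{\delta tB/2-tT_*}\le1$. Let $t\le\delta/128$, so that $32t^2\le\delta t/4$. The Cauchy--Schwarz inequality and \eqref{eq:cs} for $T_*$ give
\[
\E e^{\delta tB/4}\le\bigl(\E e^{tT_*}\bigr)^{1/2}\le e^{tY(s)/2}\bigl(\E e^{\delta tB/4}\bigr)^{1/4}.
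\]
Thus $\E e^{\delta tB/4}\le e^{tY(s)}$. Take $t=128\lambda^2/\delta$ and substitute in \eqref{eq:cs}.
\end{proof}

For $\tau>0$, set
\[
h_\tau(g)=\frac1{r^2}\sum_{x,y\in\X}\sin^2\frac{\tau(g(x)-g(y))}2,\qquad M(\tau)=\sum_k\E h_\tau(\Omega_k).
\]
The next bound also holds for every memory.

\begin{proposition}\label{prop:general}
For all $\tau>0$,
\[
|\E e^{\ii\tau S}|\le2\exp\Bigl\{-\frac{\delta^3M(\tau)^2}{256\,Y(1/\tau)}\Bigr\}.
\]
\end{proposition}
\begin{proof}
For $\xi$ uniform on $\X$, we have $|\E e^{\ii\tau g(\xi)}|^2=1-2h_\tau(g)$. Hence $h_\tau\le1/2$ and $|\E e^{\ii\tau g(\xi)}|\le e^{-h_\tau(g)}$. Conditioning on the choices and omitting the root $1$, we obtain
\[
|\E e^{\ii\tau S}|\le e^{1/2}\,\E\exp(-\lambda T_{h_\tau}),\qquad0\le\lambda\le1 .
\]
The function $h_\tau$ is admissible in Lemma~\ref{lem:conc} with $s=1/\tau$. Moreover $M(\tau)\le Y(1/\tau)$, and $\E T_{h_\tau}\ge\delta M(\tau)$ by \eqref{eq:root}. Apply the lemma with parameter $-\lambda$, where $\lambda=\delta^2M(\tau)/(128Y(1/\tau))$.
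\end{proof}

\subsection{Refined Fourier bounds for regular walks}
To use Proposition~\ref{prop:general}, we must show that the clusters of weight at most $s$ account for a fixed part of $Y(s)$. We shall need the elementary inequality
\begin{equation}\label{eq:pz}
x^2\wedge1\ge x^2/K^2-x^4/K^4\qquad(K\ge1).
\end{equation}

\begin{lemma}\label{lem:feller}
For a $\Delta$-regular walk, $Y(s)\le CV(s)$ for all $s\ge1$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:basic}(c) gives $V(s)\ge\delta N/s^2$ and $Y(s)\le N/\delta$. This settles every bounded range of $s$. It also settles (R2), under which $Y(s)\le\bar\sigma^2/s^2\le CN/s^2$.

\smallskip
\emph{Condition} (R1). Let $s\ge2$ and $g(x)=x^2\one_{\{x\le s\}}$. A cluster whose root has weight greater than $s$ contains a vertex $j$ with $W_j>s$ all of whose children have weight at most $s$. The weights of these children sum to at least $s-1\ge s/2$. By the Cauchy--Schwarz inequality, the sum of $g(W_k)$ over ordered pairs $(k,l)$ of children of $j$ is at least $s^2/4$. Using \eqref{eq:root}, we get
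\[
\delta\sum_k\PP(W_k>s)\le\frac4{s^2}\sum_{j,k,l}\E[g(W_k);\ k\text{ and }l\text{ are children of }j].
\]
The terms with $l=k$ sum to at most $s^2V(s)$. Let $l\ne k$. Since $j<k$, the weight $W_k$ is the same whether $l$ is a child of $j$ or a root. Hence
\[
\E[g(W_k)\mid l\text{ is a child of }j]=\E[g(W_k)\mid l\in\Rt]\le\delta^{-1}\E g(W_k).
\]
Also, $U_k$ is independent of $(U_l,W_k)$. The term indexed by $(j,k,l)$ is therefore at most $\delta^{-1}\pi_{kj}\pi_{lj}\E g(W_k)$. Summing over $l$, then $j$, then $k$, gives $\delta\sum_k\PP(W_k>s)\le4(1+\Delta/\delta)V(s)$.

\smallskip
\emph{Condition} (R3). Put
\[
b(s)=\sum_k(w_k\wedge s)^2,\qquad\psi(s)=\frac1s\sum_kw_k(w_k\wedge s).
\]
Then $\psi$ is nonincreasing, and $b(s)\le s\psi(s)\le\Delta b(s)$ for $s\ge1$. The indices with $w_k>2\Delta s$ contribute at most $s\psi(s)/(2\Delta)\le b(s)/2$ to $b(s)$. The other indices thus contribute at least $\psi(s)/(2\Delta)$ to $\psi(s)$, and their contribution is at least halved when $s$ is replaced by $4\Delta s$. It follows that $\psi(4\Delta s)\le(1-1/(4\Delta))\psi(s)$. By iteration, there is a constant $L$ such that
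\begin{equation}\label{eq:heavy}
\sum_{k:\,w_k>Ls}w_k\le\psi(Ls)\le\frac{\delta b(s)}{4s}\qquad(s\ge1).
\end{equation}

We claim that $Y(s)\asymp b(s)/s^2$. Given a set $H$ of vertices, delete it from the forest and from $I$, turning the remaining children of its vertices into roots. The result is the forest of another attractive walk with the same $\delta$. Denote its weights by $W_k^H\le W_k$ and its influences by $v_k\le w_k$, both taken to be zero on $H$.

For the upper bound, take $H=\{k:w_k>s\}$. We have $W_k=W_k^H$ unless $k$ has a descendant in $H$, and the expected number of such $k$ is at most $|H|/\delta$. Lemma~\ref{lem:basic}(b) for the reduced walk gives
\[
Y(s)\le|H|/\delta+Cs^{-2}\sum_kv_k^2\le Cb(s)/s^2 .
\]

For the lower bound, take $H=\{k:w_k>Ls\}$. The difference $w_k-v_k$ is the expected number of $x\in I$ whose path visits $k$ and meets $H$ at or before $k$. Hence $\sum_k(w_k-v_k)\le\delta^{-1}\sum_{i\in H}w_i$. By \eqref{eq:heavy},
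\[
b(s)\le\sum_kv_k^2+2s\sum_k(w_k-v_k)\le\sum_kv_k^2+\frac{b(s)}2 .
\]
Lemma~\ref{lem:mom} gives $\sum_k\E(W_k^H)^4\le C\sum_kv_k^4\le CL^2s^2\sum_kv_k^2$. Apply \eqref{eq:pz} to $W_k^H/s$ with a large constant $K$. We get $Y(s)\ge cs^{-2}\sum_kv_k^2\ge cb(s)/s^2$, which proves the claim.

For $K\ge1$, the claim yields $Y(Ks)\le C\psi(Ks)/(Ks)\le CY(s)/K$. Fix $K$ so that $Y(Ks)\le Y(s)/2$. Then
\[
Y(Ks)\le Y(s)-Y(Ks)\le K^2V(Ks)\qquad(s\ge1),
\]
because weights greater than $Ks$ contribute equally to $Y(s)$ and $Y(Ks)$.
\end{proof}

We can now bound the characteristic function at all low frequencies.

\begin{proposition}\label{prop:decay}
There is a constant $\eta\in(0,1]$ such that every $\Delta$-regular walk satisfies
\[
|\E e^{\ii\tau S}|\le Ce^{-c(\sigma\tau)^\eta}\quad(0<\tau\le1),\qquad\sigma^2\asymp\sum_kw_k^2\ge cN .
\]
\end{proposition}
\begin{proof}
The function $Y$ is continuous, and $sY'(s)=-2V(s)$ except at finitely many points. By Lemma~\ref{lem:feller}, $s^\eta Y(s)$ is nonincreasing on $[1,\infty)$ for some constant $\eta\in(0,1]$. Lemma~\ref{lem:basic}(b) and \eqref{eq:pz} give $Y(\bar\sigma)\ge c$. Thus
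\begin{equation}\label{eq:growth}
Y(s)\ge c(\bar\sigma/s)^\eta\qquad(1\le s\le\bar\sigma).
\end{equation}
If $\tau\|g\|\le1$, then $h_\tau(g)\ge2r^{-2}\sin^2(\tau\|g\|)\ge r^{-2}\tau^2\|g\|^2$. For $\tau\le1$ we therefore have $M(\tau)\ge r^{-2}V(1/\tau)\ge cY(1/\tau)$. Since $\sigma\le\bar\sigma$, Proposition~\ref{prop:general} and \eqref{eq:growth} give the Fourier bound for $\tau\ge1/\bar\sigma$. For smaller $\tau$ it is trivial.

By \eqref{eq:growth}, there is a constant $K$ such that $Y(\bar\sigma/K)\ge2$ whenever $\bar\sigma\ge K$. Vertex $1$ contributes at most $1$ to $Y$, so $\sum_{k\ge2}\E W_k^2\ge\bar\sigma^2/K^2$. The same holds when $\bar\sigma<K$, because $W_{\max I}=1$. Lemma~\ref{lem:basic} now gives $\sigma^2\asymp\bar\sigma^2\asymp\sum_kw_k^2$ and $\bar\sigma^2\ge\delta N$.
\end{proof}

\section{Analytic expansions and finite-time remainders}\label{sec:analytic}
In this section the walk is attractive. We expand the characteristic function conditionally on the forest, on a disk of random radius. Put
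\[
\chi(t)=\E e^{\ii tZ},\qquad\chi_m(t)=e^{-t^2/2}\sum_{j=0}^mc_j(\ii t)^j,
\]
where $c_0=1$ and $c_1=c_2=0$.

\begin{proposition}\label{prop:taylor}
For all $m\ge1$ and $t\in\R$, we have $|c_m|\le C_m\eps^m$ and $|\chi(t)-\chi_m(t)|\le C_m(\eps|t|)^{m+1}$.
\end{proposition}
\begin{proof}
We have $\mu=\beta w_1$ and $\sigma^2=\E Q_2-\beta^2w_1^2$. Set
\[
R=X_1W_1-\beta w_1,\qquad R'=\sigma^2-(Q_2-W_1^2),\qquad\mathcal E=|R|+|R'|^{1/2}+Q_4^{1/4}.
\]
Since $W_1^4\le Q_4$ and $w_1^4\le\lambda_4$, Lemma~\ref{lem:mom} gives $\E\mathcal E^m\le C_m(\sigma\eps)^m$. Consider the random entire function
\[
G(\theta)=e^{\sigma^2\theta^2/2}\,\E[e^{\ii\theta(S-\mu)}\mid\G_1,X_1]
=e^{\ii\theta R+\theta^2R'/2}\prod_{k\in\Rt,\,k\ge2}e^{\theta^2W_k^2/2}\cos(\theta W_k).
\]
For complex $|z|\le1$, we have $|e^{z^2/2}\cos z|\le1+C|z|^4$. Hence $|G|\le C$ on the disk $|\theta|\le1/\mathcal E$. By Cauchy's estimates, the Taylor coefficients $g_j$ of $G$ satisfy $|g_j|\le C\mathcal E^j$. For real $\theta$, it follows that
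\[
e^{-\sigma^2\theta^2/2}\Bigl|G(\theta)-\sum_{j\le m}g_j\theta^j\Bigr|\le C_m(|\theta|\mathcal E)^{m+1}.
\]
Indeed, if $|\theta|\mathcal E\le1/2$, we sum the Taylor tail. Otherwise we use $e^{-\sigma^2\theta^2/2}|G(\theta)|\le1$ and bound the polynomial term by term.

The generating function of the Hermite polynomials shows that $\E g_j=\ii^j\sigma^jc_j$. Put $\theta=t/\sigma$ and take expectations.
\end{proof}

\section{Third and fourth cumulants}\label{sec:cum}
The walk is again attractive. To obtain lower bounds on the errors, we show that the third and fourth cumulants cannot both be small.

Let $\E_0$ denote expectation when $\beta=0$. For vertices $x_1,\dots,x_4$, not necessarily distinct, let $u_4(x_1,\dots,x_4)$ be the joint cumulant of $X_{x_1},\dots,X_{x_4}$ under $\E_0$. Let $\gamma^1,\dots,\gamma^4$ be \emph{independent} paths with the laws of $\gamma_{x_1},\dots,\gamma_{x_4}$.

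\begin{lemma}\label{lem:leb}
We have $u_4(x_1,\dots,x_4)\le-2\PP(\gamma^1\cap\gamma^2\cap\gamma^3\cap\gamma^4\ne\emptyset)$.
\end{lemma}
\begin{proof}
Scan the vertices from $n$ down to $1$. At each vertex, match in pairs as many as possible of the unmatched paths that visit it, by a fixed rule. Let $\mathcal A$ be the event that all paths are eventually matched. For any even number of starting points,
\[
\E_0\prod_iX_{x_i}=\PP(\mathcal A).
\]
To see this, let $k=\max_ix_i$. If $k$ occurs at least twice, both sides are unchanged when two copies of $k$ are removed. If it occurs once, each side is the sum over $j$ of $a_{kj}$ times its value with $k$ replaced by $j$. The identity follows by induction. In particular, $\E_0[X_{x_1}X_{x_2}]=\PP(\gamma^1\cap\gamma^2\ne\emptyset)$.

Among the three pairings of the four paths, let $J$ count those in which both pairs intersect. By independence, $u_4=\PP(\mathcal A)-\E J$. On $\mathcal A$ we have $J\ge1$. If all four paths share a vertex, then $J=3$. Hence $\one_{\mathcal A}-J$ is never positive, and it is at most $-2$ when the paths share a vertex.
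\end{proof}

\begin{proposition}\label{prop:cum}
For every attractive walk and every $\beta\in[-1,1]$,
\begin{align}
\kappa_4+4\mu\kappa_3&\le-2(1-\beta^4)w_1^4-2\delta^2\sum_{k\ge2}w_k^4,\label{eq:k4}\\
|\kappa_3|&\ge2|\beta|(1-\beta^2)w_1^3 .\label{eq:k3}
\end{align}
\end{proposition}
\begin{proof}
Let $\mathcal B$ be the event that the four paths share a vertex other than $1$. On $\mathcal B$, condition on the paths down to their largest common vertex. The expected number of common vertices is then at most $1/\delta$. With probability at least $\delta$, the path $\gamma^1$ stops at that vertex and so avoids $1$. Therefore
\[
\PP\Bigl(\bigcap_i\gamma^i\ne\emptyset\Bigr)\ge\prod_i\PP(1\in\gamma^i)+\delta\PP(\mathcal B)
\ge\prod_i\PP(1\in\gamma^i)+\delta^2\sum_{k\ge2}\prod_i\PP(k\in\gamma^i).
\]
Sum Lemma~\ref{lem:leb} over $I^4$ to get
\[
\E_0S^4-3(\E_0S^2)^2\le-2w_1^4-2\delta^2\sum_{k\ge2}w_k^4 .
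\]
The even moments of $S$ do not depend on $\beta$. As in \cite{MT}, the left side therefore equals $\kappa_4+4\mu\kappa_3-2\mu^4$. Since $\mu=\beta w_1$, this proves \eqref{eq:k4}.

Next take $x_4=1$ in Lemma~\ref{lem:leb}, and sum over $I^3$. This gives $\E_0[S^3X_1]-3w_1\E_0S^2\le-2w_1^3$. By sign symmetry,
\[
\kappa_3=\beta\bigl(\E_0[S^3X_1]-3w_1\E_0S^2\bigr)+2\beta^3w_1^3,
\]
and \eqref{eq:k3} follows.
\end{proof}

\section{Local limit theorem and Edgeworth expansions}\label{sec:local}
We return to $\Z^d$-valued $f$ and apply Fourier inversion.

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
For $\theta\in\mathcal D\setminus\{0\}$, put $\tau=\|\theta\cdot f\|$. Since $\Lambda$ has rank $d$, we have $\tau\asymp|\theta|$. The scalar walk built from $\tilde f=\theta\cdot f/\tau$ has influences at most $Cw_k$. It is therefore regular, with a constant independent of $\theta$. If $\tau\le1$, then \eqref{eq:decay} is Proposition~\ref{prop:decay}.

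Let $\tau\ge1$. The quantity $h_\tau(\tilde f)$ is a continuous function of $\theta$ and vanishes only when $\theta\cdot\Lambda\subset2\pi\Z$. By compactness, it is at least $c$ on this part of $\mathcal D$. Lemma~\ref{lem:basic}(c) gives $M(\tau)\ge cN$ and $Y(1/\tau)\le N/\delta$. Proposition~\ref{prop:general} then yields $|\E e^{\ii\theta\cdot S}|\le2e^{-cN}$. This implies \eqref{eq:decay}, because $\theta^{\mathsf T}\Sigma\theta\le CN^2$ and $\eta\le1$.

By Proposition~\ref{prop:decay}, the least eigenvalue of $\Sigma$ is at least $cN$. Hence the sets $\Sigma^{1/2}\mathcal D$ eventually contain every ball. On these sets, $|\E e^{\ii t\cdot Z}|\le Ce^{-c|t|^\eta}$. The sequence $Z$ has identity covariance and is therefore tight. The characteristic function of any limit law satisfies the same bound on all of $\R^d$, so that law has a $C^\infty$ density. For $z\in Nf(x_0)+\Lambda$ and $x=\Sigma^{-1/2}(z-\mu)$,
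\[
\frac{\sqrt{\det\Sigma}}{\operatorname{covol}\Lambda}\,\PP(S=z)=\frac1{(2\pi)^d}\int_{\Sigma^{1/2}\mathcal D}e^{-\ii t\cdot x}\,\E e^{\ii t\cdot Z}\,dt .
\]
Dominated convergence proves the last assertion, uniformly in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
The bound on $c_m$ is part of Proposition~\ref{prop:taylor}. Since $w_{\max I}=1$ and $\sigma^2\asymp\sum_kw_k^2$, we have $1/\sigma\le\eps\le C$. We claim that
\begin{equation}\label{eq:L1}
\int_{|t|\le\pi\sigma/2}|\chi(t)-\chi_m(t)|\Bigl(1+\frac1{|t|}\Bigr)dt+\int_{|t|>\pi\sigma/2}|\chi_m(t)|\,dt\le C_m\eps^{m+1}.
\end{equation}
Let $T=\min\{\eps^{-1/2},\pi\sigma/2\}$, so that $T\asymp\eps^{-1/2}$. On $|t|\le T$, Proposition~\ref{prop:taylor} gives
\[
|\chi(t)-\chi_m(t)|\le C_m(\eps|t|)^{2m+3}+C_me^{-t^2/2}\sum_{j=m+1}^{2m+2}(\eps|t|)^j .
\]
This range contributes at most $C_m\eps^{m+1}$. The bound $C_me^{-c|t|^\eta}$ holds for $|\chi_m|$ on $\R$, and for $|\chi|$ on $|t|\le\pi\sigma/2$ by \eqref{eq:decay}. The range $|t|>T$ therefore also contributes at most $C_m\eps^{m+1}$. This proves \eqref{eq:L1}.

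Now $\chi_m$ is the Fourier transform of $\varphi\sum_{j\le m}c_jH_j$, and
\[
\frac\sigma2\PP(S=z)=\frac1{2\pi}\int_{|t|\le\pi\sigma/2}e^{-\ii tx_z}\chi(t)\,dt .
\]
Thus \eqref{eq:L1} gives \eqref{eq:edge1}.

For \eqref{eq:edge2}, let $G=\Phi-\varphi\sum_{j=3}^mc_jH_{j-1}$. It has bounded variation, and $G'=\varphi\sum_{j\le m}c_jH_j$ is bounded by $C_m$. Esseen's inequality \cite[Chapter V]{Pe} states that, for every $T>0$,
\[
\sup_x|\PP(Z\le x)-G(x)|\le\int_{-T}^T\frac{|\chi(t)-\chi_m(t)|}{|t|}\,dt+\frac{C\sup|G'|}T .
\]
Take $T=\pi\sigma/2$ and use \eqref{eq:L1}.
\end{proof}

\section{Optimal rates in the local and central limit theorems}\label{sec:rates}
We combine the expansions with the cumulant inequalities.

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Put $\Gamma=|c_3|+|c_4|$. Under either alternative in the hypothesis, the right side of \eqref{eq:k4} is at most $-c\sum_kw_k^4$. Since $|\mu|\le w_1\le C\sigma$, we obtain $\eps^4\le C\Gamma$. Together with $|c_4|\le C\eps^4$, this gives
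\[
\Gamma\asymp|c_3|+\eps^4 .
\]
It remains to prove $E\asymp\Gamma$ and $D\asymp\Gamma+1/\sigma$. The upper bounds follow from Theorem~\ref{thm:edge} with $m=3$.

By Chebyshev's inequality, a set of at most $2\sigma+1$ lattice points has probability at least $3/4$. Some atom therefore has mass at least $c/\sigma$, and $D\ge c/\sigma$.

Suppose first that $\eps\le\eps_0$, where $\eps_0$ is a small constant. The functions $\varphi H_3$ and $\varphi H_4$ are linearly independent and Lipschitz, and the points $x_z$ have spacing $2/\sigma\le2\eps$. The functions $\varphi H_2$ and $\varphi H_3$ are also linearly independent. Theorem~\ref{thm:edge} with $m=4$, together with $\eps^5\le C\eps\Gamma$, gives
\[
E\ge(c-C\eps)\Gamma,\qquad D\ge(c-C\eps)\Gamma-C/\sigma .
\]
Fix $\eps_0$ so that $C\eps_0\le c/2$. Both lower bounds follow, the second after using $D\ge c/\sigma$.

Now suppose that $\eps>\eps_0$. Then $\Gamma\asymp1$ and $1/\sigma\le C$, so we must show that $D$ and $E$ are at least $c$. By Lemma~\ref{lem:basic}(a) and Proposition~\ref{prop:decay},
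\[
|\PP(Z\le x)-\Phi(x)|\le\min\{D,Ce^{-cx^2}\}\le CD^{1/2}e^{-cx^2/2}.
\]
Integrating against $H_3'$ and $H_4'$ gives $\Gamma\le CD^{1/2}$. Hence $D\ge c$.

For $K\ge1$, sum the local error over $|x_z|\le K$ and use Chebyshev's inequality elsewhere. This gives
\[
D\le C(KE+\sigma^{-1}+K^{-2}).
\]
Thus $E\ge c$ whenever $\sigma$ exceeds a suitable constant. For smaller $\sigma$, we have $N\le C\sigma^2\le C$. The point $z=N+2$ then has probability zero while $|x_z|\le C$, so again $E\ge c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\zeta=0$, then $\sum_jw_j^2\asymp\sum_jw_j^4\asymp n$, since $w_j\ge1$ on $I$. In particular, (R2) holds.

Let $\zeta>0$. Up to the value of $\Delta$, it suffices to check (R3) for the sequence $(n/j)^\zeta$. Put $J=\lfloor ns^{-1/\zeta}\rfloor$. The terms with $j>J$ are the same on both sides. If $J\ge1$, then
\[
\sum_{j\le J}s(n/j)^\zeta\le\frac{sn^\zeta J^{1-\zeta}}{1-\zeta}\le\frac{2s^2J}{1-\zeta}.
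\]
This proves (R3).

For $q=2$ and $q=4$, the sum $\sum_jw_j^q$ has order $n$, $n\log n$ or $n^{q\zeta}$ according as $q\zeta<1$, $q\zeta=1$ or $q\zeta>1$. Theorem~\ref{thm:rates} gives the first two columns. For the third, note that if $\zeta\le1/4$, then $|c_3|\le C\eps^3=o(n^{-1/2})$. If $\zeta>1/4$, then $w_1\asymp\sigma\eps$, and \eqref{eq:k3} gives $|c_3|\asymp\eps^3$.
\end{proof}

The next remark locates the source of the transitions.

\begin{remark}
The variance stops being linear at $\zeta=1/2$, where $\sum_jw_j^2$ ceases to be dominated by the many small influences. The same change occurs for $\sum_jw_j^4$ already at $\zeta=1/4$, and the local error detects it at once. The Kolmogorov error detects it only when $\eps^4$ overtakes the lattice term $1/\sigma$, at $\zeta=3/8$. With a biased first step, the term $(w_1/\sigma)^3$ overtakes the lattice term earlier, at $\zeta=1/3$.
\end{remark}

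Finally, two examples show that regularity cannot be omitted.

\begin{remark}\label{rem:sharp}
In both examples, $\beta=0$, the set $I$ contains all vertices, and $a_{kj}=\alpha$ along the edges, where $2^{-1/2}<\alpha<1$.

(a) Give vertex $1$ exactly $K$ children, each the root of a complete binary tree of height $h$. Then $w_1\asymp K(2\alpha)^h$ and $\sum_{k\ge2}w_k^2\asymp K(2\alpha)^{2h}$. As $K\to\infty$, the martingale decomposition in Lemma~\ref{lem:basic} shows that $Z-X_1\to0$ in $L^2$. The limit has no density, although $K$ may grow arbitrarily slowly compared with $n$.

(b) Take $m$ disjoint stars with $K$ leaves each, where $m\to\infty$ and $K/m\to\infty$. The central limit theorem holds, with $\sigma\asymp K\sqrt m$ and $\eps^4+1/\sigma\asymp1/m$. Given the central spins, $S$ has variance at most $mK=o(K^2)$. Some interval of length $o(K)$ therefore has probability at least $cm^{-1/2}$. Hence the local limit theorem fails, and $D\ge cm^{-1/2}$.
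\end{remark}

\appendix
\section{Influences in the examples}\label{app}
For the ERW with $\alpha=2p-1\in(-1,1)$, the recursion \eqref{eq:omega} gives $w_j=\prod_{i=j}^{n-1}(1+\alpha/i)$. If $\alpha\le0$, then $w_j\le1$ and (R2) holds. If $\alpha>0$, then $w_j\asymp(n/j)^\alpha$ and Corollary~\ref{cor} applies.

For power-law memory, let $I=\{1,\dots,n\}$, $B_j=\sum_{i\le j}i^{\nu-1}$ and $a_{kj}=\alpha j^{\nu-1}/B_{k-1}$. Put $T_j=\sum_{k>j}w_k/B_{k-1}$. Then $T_n=0$ and
\[
w_j=1+\alpha j^{\nu-1}T_j,\qquad T_{j-1}=\Bigl(1+\frac{\alpha j^{\nu-1}}{B_{j-1}}\Bigr)T_j+\frac1{B_{j-1}}\quad(j\ge2).
\]
We have $B_j\asymp j^\nu$ and $j^{\nu-1}/B_{j-1}=\nu/j+O(j^{-1-\min(\nu,1)})$. With $\xi=1-\nu(1-\alpha)$, iteration yields
\[
w_j-1\asymp j^{\nu-1}\sum_{k=j+1}^nk^{-\nu}(k/j)^{\alpha\nu}=j^{-\xi}\sum_{k=j+1}^nk^{\xi-1}.
\]
If $\xi>0$, then $w_j\asymp(n/j)^\xi$. Otherwise $w_j=O(1+\log(n/j))$, and $\sum_jw_j^4=O(n)$.

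For the complete $b$-ary tree, number the vertices in breadth-first order. A vertex $j$ at height $i$ above the leaves satisfies $b^i\asymp n/j$. Its influence is $(b\alpha)^i$ if $I$ is the set of leaves, and $\sum_{l=0}^i(b\alpha)^l$ if $I$ contains all vertices. If $b\alpha>1$, then $w_j\asymp(n/j)^{\log_b(b\alpha)}$ in both cases. Otherwise $w_j\le i+1$, and $\sum_jw_j^4=O(n)$.

\end{document}
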